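\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Anti-self-dual neutral 4-manifolds with non-zero signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed 4-manifolds with non-zero signature carrying anti-self-dual neutral metrics of class $C^k$ are constructed for every finite $k$. It is proved that any Kodaira fibration acquires a scalar-flat neutral K\"ahler metric after a ramified double cover of its base. Such a metric is shown to be determined by its K\"ahler class when its Ricci form is negative. Families of non conformally flat examples are obtained on products of hyperbolic Riemann surfaces. An anti-self-dual neutral metric on the Inoue surfaces modeled on $Sol^4_0$ is presented.
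\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric of signature $(2,2)$ on an oriented 4-manifold is called neutral. It is anti-self-dual if the positive half $W^+$ of its Weyl tensor vanishes. This equation is the integrability condition behind the twistor and reflector constructions \cite{JR}, and it occurs in string theory and in integrable systems \cite{OV,DW}. It is not elliptic, and little is known about the closed manifolds on which it can be solved.

Ivanov and Zamkovoy \cite{IZ} showed that a hyper-paracomplex structure determines an anti-self-dual neutral conformal class. In this way they found such metrics on some properly elliptic and Inoue surfaces. Other compact examples live on tori and Kodaira surfaces \cite{Pet,Kam1}, on Hopf surfaces \cite{DGMY}, and on $S^2\times S^2$ \cite{Tod,Kam2,LM}. Conformally flat ones are given by products of two surfaces of equal constant curvature.

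To the best of our knowledge, all closed examples found so far have zero topological signature. The main known methods explain this. A compact hyper-paraHermitian surface has $c_1=0$, so its signature vanishes unless it is a K3 surface, and no example is known there \cite{DGMY}. The Zollfrei metrics of LeBrun and Mason exist only on $S^2\times S^2$ and its quotient \cite{LM}. A conformally flat manifold has vanishing Pontryagin form. In Riemannian geometry, by contrast, Taubes' theorem \cite{Tau} gives anti-self-dual metrics with arbitrarily large absolute signature. Its proof rests on elliptic gluing, which is not available here.

We show that non-zero signature occurs in neutral geometry too. The metrics are neutral K\"ahler with zero scalar curvature. Petean's list \cite{Pet} of the compact surfaces which may carry a neutral K\"ahler metric leaves room for surfaces of general type with positive signature, and our examples are of this kind.

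By a \emph{Kodaira fibration} we mean a holomorphic submersion $\pi:X\to B$ of a compact complex surface of positive signature onto a curve, with connected fibres, the base and the fibres having genus at least two. Such fibrations were constructed in \cite{Kod,At}. Give $B$ its metric of curvature $-1$. A finite set $S\subset B$ is an \emph{$\epsilon$-net} if its points are at least $\epsilon$ apart and every point of $B$ is within $3\epsilon$ of $S$. Our main result is

\begin{thm}\label{main}
Let $X\to B$ be a Kodaira fibration and let $k\ge4$ be an integer. There is $\epsilon_0>0$ with the following property. If $\epsilon<\epsilon_0$ and $B'\to B$ is a double cover branched along an $\epsilon$-net, then the surface $X'=B'\times_BX$ admits a neutral K\"ahler metric of class $C^k$ with zero scalar curvature and negative definite Ricci form.
\end{thm}

The signature of $X'$ is twice that of $X$. We obtain

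\begin{co}\label{sign}
For any integers $k\ge 4$ and $n$ there are infinitely many pairwise non-homeomorphic closed 4-manifolds, with signature greater than $n$ in absolute value, which admit anti-self-dual neutral metrics of class $C^k$. None of these manifolds admits a conformally flat metric.
\end{co}

The number $\epsilon_0$ depends on $k$. We do not prove that the metrics are of class $C^\infty$, and the method gives no reason to expect it (see Remark~\ref{reg}).

The metrics are canonical in the following sense, which is a neutral analogue of Calabi's uniqueness theorem.

\begin{thm}\label{uniq}
On a compact connected K\"ahler surface, a cohomology class contains at most one neutral K\"ahler form of class $C^4$ with zero scalar curvature and negative definite Ricci form.
\end{thm}

This is in contrast with $S^2\times S^2$, where the scalar-flat neutral K\"ahler metrics come in infinite dimensional families \cite{Kam2,LM}. On products of curves of higher genus we have

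\begin{thm}\label{prod}
Let $\Sigma_1,\Sigma_2$ be compact curves of genus at least two with hyperbolic area forms $\beta_1,\beta_2$, and let $k\ge4$. Every class $a\in H^{1,1}(\Sigma_1\times\Sigma_2,\R)$ with $a\cdot c_1=0$ which is sufficiently close to $[\beta_1-\beta_2]$ contains a scalar-flat neutral K\"ahler form of class $C^k$ with negative definite Ricci form. The metric is not conformally flat unless $a$ is a multiple of $[\beta_1-\beta_2]$.
\end{thm}

The key observation is that a negative Ricci form makes the equation coercive. On $\Sigma_1\times\Sigma_2$ the linearized scalar curvature has eigenvalues proportional to
$$(\lambda_1-\lambda_2)^2+\lambda_1+\lambda_2,$$
where $\lambda_j\ge0$ runs over the spectrum of the complex Laplacian of $\Sigma_j$. The leading term degenerates along the null cone, but the lower order term leaves no small divisors. We write the equation as a second order system in which the ultrahyperbolic terms are skew-symmetric. They then drop out of the energy estimates. The ramified cover makes $X'$ locally almost a product without killing its signature.

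Several ingredients come from elsewhere. Writing the scalar curvature equation as a system for the potential and the volume ratio is standard in K\"ahler geometry (see \cite{CC}). The fibrewise hyperbolic form was used by Fine \cite{Fine} to construct definite K\"ahler metrics of constant scalar curvature on Kodaira fibrations. His construction is elliptic and makes the base metric nearly flat, whereas here the curvatures of the base and the fibre must cancel. The estimates are in the spirit of the positive symmetric systems of Friedrichs and Moser \cite{Fr,Mo}, and the final Galerkin argument is that of Kato \cite{Kato}.

Finally, it is asked in \cite{IZ} whether the existence of a self-dual neutral metric distinguishes the Inoue surfaces modeled on $Sol^4_1$ from those modeled on $Sol^4_0$. A short explicit example (Proposition~\ref{inoue}) shows that it does not. The sharper question, whether the latter surfaces carry a global hyper-paracomplex structure \cite{IZ,DGMY}, is not settled here.

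\section{Preliminaries}

Let $X$ be a complex surface with complex structure $J$. Inequalities between 4-forms and integrals refer to the complex orientation. A closed real $(1,1)$-form $\omega$ with $\omega^2<0$ has signature $(1,1)$. It defines a neutral metric $\omega(\cdot,J\cdot)$ for which $J$ is parallel, and is called a \emph{neutral K\"ahler form}. As in the definite case, the Ricci form is
$$\rho=-\ddb\log(-\omega^2),$$
where the logarithm of a volume form means the logarithm of its coefficient in holomorphic coordinates. The scalar curvature vanishes exactly when $\rho\wedge\omega=0$.

The following fact is well known (see \cite{Kam2,LM}).

\begin{lem}\label{asd}
A scalar-flat neutral K\"ahler metric is anti-self-dual with respect to the orientation given by $\omega\wedge\omega$.
\end{lem}

\begin{proof}
For this orientation $\Lambda^+$ is the orthogonal sum of $\R\omega$ and the real part of $\Lambda^{2,0}\oplus\Lambda^{0,2}$. The curvature operator annihilates the second summand, since $J$ is parallel. Hence its $\Lambda^+$-block $W^++\frac{\mathrm{scal}}{12}\,id$ is a multiple of $\omega\otimes\omega$. Its trace is $\mathrm{scal}/4=0$, so the block vanishes.
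\end{proof}

\subsection{The equation as a system}
Let $\kappa_0$ be a positive K\"ahler form on a compact connected surface $X$, and let $\Omega$ be a volume form such that
\begin{equation}\label{vol}
\ddb\log\Omega=\kappa_0 .
\end{equation}
Let $\omega_0$ be a closed real $(1,1)$-form. These data are assumed smooth. For real functions $\varphi,\psi$ put
$$\omega=\omega_0+\ddb\varphi,\qquad \kappa=\kappa_0+\ddb\psi,$$
and consider the system
\begin{equation}\label{sys}
\omega\wedge\kappa=0,\qquad \omega^2+e^{\psi}\Omega=0 .
\end{equation}
The second equation says that $\omega$ is a neutral K\"ahler form, and together with \eqref{vol} it gives $\rho=-\kappa$. The first one then says that the scalar curvature is zero. So it suffices to solve \eqref{sys} with $\kappa>0$.

\subsection{Notation}
The Levi-Civita connection $\nabla$, the curvature $Rm$, the pointwise norms and the volume form $dv=\kappa_0^2/2$ refer to the \emph{positive definite} metric $g_0$ of $\kappa_0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|T\|_j^2=\sum_{l\le j}\|\nabla^lT\|^2$. The symbol $S*T$ denotes a linear combination of contractions of $S\otimes T$ with parallel tensors built from $g_0$ and $J$.

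For real $(1,1)$-forms define the parallel pairing $\alpha\cdot\alpha'$ by $\alpha\wedge\alpha'=(\alpha\cdot\alpha')\,dv$. Each $\alpha$ determines a symmetric tensor $\alpha^{ab}$ by
$$\alpha\cdot\ddb u=\alpha^{ab}\nabla_a\nabla_bu .$$
In particular $\kappa_0^{ab}=\frac12g_0^{ab}$. Let $P_\alpha=\alpha^{ab}\nabla_a\nabla_b$ act on tensor fields. If $\alpha$ is closed, Stokes' theorem gives $\int v\,P_\alpha u\,dv=-\int\alpha^{ab}\nabla_au\nabla_bv\,dv$ for all functions $u,v$. This means $\nabla_a\alpha^{ab}=0$. Consequently, for closed $\alpha$ and all tensor fields $S,T$ of the same type,
\begin{equation}\label{sa}
\langle P_\alpha S,T\rangle=-\int\alpha^{ab}(\nabla_aS,\nabla_bT)\,dv=\langle S,P_\alpha T\rangle .
\end{equation}

\section{Scalar-flat metrics with negative Ricci form}

\subsection{Proof of Theorem~\ref{uniq}}
Let $\omega,\omega'$ be two such forms in the same class, with Ricci forms $-\kappa,-\kappa'$. By the $\partial\bar\partial$-lemma and elliptic regularity, $\omega'=\omega+\ddb\varphi$ with $\varphi$ of class $C^4$. Define $\psi$ by $\omega'^2=e^\psi\omega^2$, so that $\kappa'=\kappa+\ddb\psi$. Put $\hat\omega=(\omega+\omega')/2$ and $\hat\kappa=(\kappa+\kappa')/2>0$. Then
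\begin{gather*}
0=\omega'\wedge\kappa'-\omega\wedge\kappa=\hat\kappa\wedge\ddb\varphi+\hat\omega\wedge\ddb\psi,\\
(e^\psi-1)\,\omega^2=2\hat\omega\wedge\ddb\varphi .
\end{gather*}
Multiply the first identity by $\varphi$, integrate by parts and apply the second one to get
$$0=-\int i\partial\varphi\wedge\bar\partial\varphi\wedge\hat\kappa+\frac12\int\psi(e^\psi-1)\,\omega^2 .$$
Both terms are non-positive, since $\hat\kappa>0$ and $\omega^2<0$. Hence $\varphi$ is constant.\hfill$\Box$

\subsection{An existence criterion}
We measure the failure of $\varphi=\psi=0$ to solve \eqref{sys} by the functions
$$E_1=-\frac{\omega_0\wedge\kappa_0}{dv},\qquad E_2=\frac{\omega_0^2+\Omega}{2\,dv},$$
and we put $w=\Omega/\kappa_0^2$. Fix an integer $s\ge8$ and numbers $K\geq 1$, $\delta>0$. Consider the following conditions:
\begin{enumerate}
\item[(H1)] $\sup|T|\le K\|T\|_3$ for all tensor fields $T$ of rank at most $s$;
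\item[(H2)] $w\ge1/K$, and $|\nabla^jRm|,\ |\nabla^j\omega_0|,\ |\nabla^jw|\le K$ for $0\le j\le s$;
\item[(H3)] $|\nabla\omega_0|\le\delta$ and $\|E_1\|_s+\|E_2\|_s\le\delta$;
\item[(H4)] $|\langle E_1,u\rangle|\le\delta\|\nabla u\|$ for all smooth functions $u$.
\end{enumerate}

\begin{thm}\label{crit}
Given $s\ge8$ and $K$, there is $\delta=\delta(s,K)>0$ with the following property. If $(X,\kappa_0,\Omega,\omega_0)$ satisfies \eqref{vol} and {\rm(H1)--(H4)}, then \eqref{sys} has a solution $(\varphi,\psi)\in H^{s+1}\times H^s$ with $\kappa>0$. In particular, $[\omega_0]$ contains a scalar-flat neutral K\"ahler form of class $C^{s-4}$ with negative definite Ricci form.
\end{thm}

It is essential that $\delta$ depends neither on the volume nor on the first eigenvalue of $X$. Throughout this section, $c$ and $C$ denote positive constants depending only on $s$ and $K$.

For a smooth pair $(\varphi,\psi)$ define
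$$N_1=-\omega\cdot\kappa,\qquad N_2=\tfrac12\,\omega\cdot\omega+we^\psi .$$
The system \eqref{sys} reads $N_1=N_2=0$. For $0\le j\le s$ put
\begin{gather*}
a_j=\|\nabla^{j+1}\varphi\|^2+\|\nabla^j\psi\|^2,\qquad A_j=a_0+\dots+a_j,\qquad A_{-1}=0,\qquad A=A_s,\\
I_j=\langle\nabla^jN_1,\nabla^j\varphi\rangle+\langle\nabla^jN_2,\nabla^j\psi\rangle .
\end{gather*}
Our crucial estimate is the following.

\begin{lem}\label{energy}
There is $r_0=r_0(s,K)>0$ such that, if $A\le r_0^2$, then $\kappa>0$ and
$$I_j\ge c\,a_j-CA_{j-1}-C\big(\delta A+\delta A^{1/2}+A^{3/2}\big),\qquad 0\le j\le s .$$
\end{lem}

\begin{proof}
By (H1),
\begin{equation}\label{sup}
|\nabla^m\varphi|\le KA^{1/2}\quad(1\le m\le s-2),\qquad |\nabla^m\psi|\le KA^{1/2}\quad(0\le m\le s-3).
\end{equation}
We choose $r_0\le1$ so small that $|\psi|\le1$ and $\kappa^{ab}\ge\frac14g_0^{ab}$. Then $\kappa>0$, and $|\omega|,|\kappa|\le C$.

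\emph{The case $j=0$.} We have
$$N_1=E_1-P_\kappa\varphi-P_{\omega_0}\psi,\qquad N_2=E_2+P_{\omega_0}\varphi+\tfrac12\,\ddb\varphi\cdot\ddb\varphi+w(e^\psi-1).$$
The two terms with $P_{\omega_0}$ cancel in $I_0$ due to \eqref{sa}. Therefore
\begin{multline*}
I_0=\int\kappa^{ab}\nabla_a\varphi\nabla_b\varphi\,dv+\int w\psi(e^\psi-1)\,dv\\
+\langle E_1,\varphi\rangle+\langle E_2,\psi\rangle+\tfrac12\langle\ddb\varphi\cdot\ddb\varphi,\psi\rangle .
\end{multline*}
The first line is at least $c\,a_0$. The second one is bounded in absolute value by $C(\delta A^{1/2}+A^{3/2})$, according to (H3), (H4) and \eqref{sup}.

\emph{The case $1\le j\le s$.} The Ricci identities give, for any function $u$,
$$\alpha\cdot\nabla^j(\ddb u)=P_\alpha\nabla^ju+\sum_{m=1}^j\alpha*\nabla^{j-m}Rm*\nabla^mu .$$
Since $\nabla\kappa_0=0$, the Leibniz rule yields
\begin{align*}
\nabla^jN_1&=\nabla^jE_1-P_\kappa\nabla^j\varphi-P_\omega\nabla^j\psi+R_1,\\
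\nabla^jN_2&=\nabla^jE_2+P_\omega\nabla^j\varphi+w\nabla^j\psi+R_2 .
\end{align*}
Here $R_1$ is a sum of terms of the types
\begin{enumerate}
\item[(a)] $\nabla^l\omega_0*\nabla^{j+2-l}\psi$, \quad $1\le l\le j$;
\item[(b)] $\nabla^{l+2}\varphi*\nabla^{j+2-l}\psi$, \quad $1\le l\le j-1$;
\item[(c)] $\kappa*\nabla^{j-m}Rm*\nabla^m\varphi$ and $\omega*\nabla^{j-m}Rm*\nabla^m\psi$, \quad $1\le m\le j$,
\end{enumerate}
and $R_2$ is a sum of terms of the types
\begin{enumerate}
\item[(d)] $\nabla^l\omega_0*\nabla^{j+2-l}\varphi$, \quad $1\le l\le j$;
\item[(e)] $\nabla^{l+2}\varphi*\nabla^{j+2-l}\varphi$, \quad $1\le l\le j-1$;
\item[(f)] $\omega*\nabla^{j-m}Rm*\nabla^m\varphi$ and $\nabla^mw*\nabla^{j-m}\psi$, \quad $1\le m\le j$;
\item[(g)] $\nabla^j\big(w(e^\psi-1-\psi)\big)$.
\end{enumerate}

The form $\omega$ is closed, so the two terms with $P_\omega$ cancel in $I_j$ by \eqref{sa}. The same formula for $\kappa$ shows that
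$$-\langle P_\kappa\nabla^j\varphi,\nabla^j\varphi\rangle+\langle w\nabla^j\psi,\nabla^j\psi\rangle\ge c\,a_j .$$
The terms with $E_1,E_2$ contribute at most $\delta A^{1/2}$ in absolute value. It remains to estimate $\langle R_1,\nabla^j\varphi\rangle$ and $\langle R_2,\nabla^j\psi\rangle$. We use that $\|\nabla^m\varphi\|^2\le A_{j-1}$ for $1\le m\le j$.

The terms (c) and (f), and the terms (a) and (d) with $l\ge2$, contribute at most $C(A_jA_{j-1})^{1/2}$, by (H2). The term (d) with $l=1$ contributes at most $C\delta a_j$. In the term (a) with $l=1$ we integrate by parts once and get
$$\int\big(\nabla\omega_0*\nabla^j\psi*\nabla^{j+1}\varphi+\nabla^2\omega_0*\nabla^j\psi*\nabla^j\varphi\big)\,dv .$$
This is bounded by $C\delta a_j+C(A_jA_{j-1})^{1/2}$.

The remaining terms contribute at most $CA^{3/2}$. Indeed, for (b) with $l=1$ an integration by parts gives
$$\int\big(\nabla^3\varphi*\nabla^j\psi*\nabla^{j+1}\varphi+\nabla^4\varphi*\nabla^j\psi*\nabla^j\varphi\big)\,dv,$$
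and \eqref{sup} applies to the first factors. In (b) with $l\ge2$ and in (e), the function $\varphi$ carries at most $s+1$ derivatives and $\psi$ at most $s$. So each factor has $L^2$ norm at most $A^{1/2}$. The two orders add up to $j+4\le s+4<2s-3$, hence one of the two factors is covered by \eqref{sup}. Finally, each summand of (g) is a bounded function times a derivative of $w$ times at least two factors $\nabla^m\psi$, $m\ge0$, of total order at most $s$. All of these but one are covered by \eqref{sup}, so the $L^2$ norm of (g) is at most $CA$.

Since $A_j=a_j+A_{j-1}$, Young's inequality bounds $C(A_jA_{j-1})^{1/2}$ by an arbitrarily small multiple of $a_j$ plus a multiple of $A_{j-1}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{crit}}
Let $c,C$ be the constants of Lemma~\ref{energy}, and choose $t\in(0,1)$ with $Ct/(1-t)\le c/2$. Then
$$\sum_{j=0}^st^j(c\,a_j-CA_{j-1})\ge\frac c2\sum_{j=0}^st^ja_j\ge\frac c2\,t^sA .$$
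Thus, with new constants,
$$\sum_{j=0}^st^jI_j\ge cA-C\big(\delta A+\delta A^{1/2}+A^{3/2}\big)\qquad\text{for }A\le r_0^2 .$$
We fix first a small $r\le r_0$ and then a small $\delta$, both depending only on $s$ and $K$, so that
\begin{equation}\label{pos}
\sum_{j=0}^st^jI_j>0\qquad\text{whenever }A=r^2 .
\end{equation}

Consider the operator $\Lambda=\sum_{j=0}^st^j(\nabla^j)^*\nabla^j$ on functions. It is elliptic, self-adjoint and positive, hence bijective on $C^\infty(X)$. Since $\Lambda1=1$, it also maps the functions of zero mean bijectively onto themselves.

Let $V$ be the space of smooth pairs $u=(\varphi,\psi)$ with $\int\varphi\,dv=0$. Then $A^{1/2}$ is a Euclidean norm on $V$. For $u\in V$ and $u'=(\varphi',\psi')\in V$ put
$$b(u,u')=\langle N_1(u),\Lambda\varphi'\rangle+\langle N_2(u),\Lambda\psi'\rangle .$$
This is linear in $u'$, and $b(u,u)=\sum t^jI_j$.

Choose finite dimensional subspaces $V_1\subset V_2\subset\dots$ whose union is $C^\infty$-dense in $V$. The map $u\mapsto b(u,\cdot)$ is a continuous vector field on $V_m$. By \eqref{pos} it points outwards along the sphere $A=r^2$. Brouwer's theorem gives $u_m\in V_m$ with $A(u_m)\le r^2$ and $b(u_m,u')=0$ for all $u'\in V_m$.

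The manifold $X$ is now fixed, so the Poincar\'e inequality shows that the $u_m$ are bounded in $H^{s+1}\times H^s$. A subsequence converges to some $u$, weakly in this space and strongly in $C^2$. Hence $N_1(u_m)\to N_1(u)$ and $N_2(u_m)\to N_2(u)$ uniformly, and $b(u,u')=0$ for every $u'\in V$. The properties of $\Lambda$ imply that $N_2(u)=0$ and that $N_1(u)$ is constant. By Stokes' theorem and (H4) for a constant function,
$$\int N_1(u)\,dv=\int E_1\,dv=0 .$$
So $N_1(u)=0$. The bound $\kappa^{ab}\ge\frac14g_0^{ab}$ passes to the limit. Finally $\varphi\in H^{s+1}\subset C^{s-2}$, so $\omega$ is of class $C^{s-4}$.\hfill$\Box$

\begin{rem}\label{reg}
The terms (a) and (d) with $l=1$ have the same order as the positive terms, and their coefficients grow with $j$. This is why $\delta$ depends on $s$. The same phenomenon limits the differentiability of solutions of positive symmetric systems \cite{Mo}.
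\end{rem}

\section{Kodaira fibrations}

Let $\pi:X\to B$ be a Kodaira fibration, let $S\subset B$ be an $\epsilon$-net, and let $p:B'\to B$ be a double cover branched along $S$. Denote by $\beta_B$ and $\beta$ the area forms of the metrics of curvature $-1$ on $B$ and $B'$. In this section $\epsilon$ is small, and the constants depend on the fibration but not on $\epsilon$, $S$ or $p$.

\subsection{Geometry of the ramified cover}

\begin{lem}\label{cover}
With respect to the hyperbolic metrics:
\begin{enumerate}
\item[a)] $|dp|\le C\epsilon$;
\item[b)] the injectivity radius of $B'$ is at least $1/C$;
\item[c)] the area of $B'$ is at most $C\epsilon^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $b'\in B'$, lift $p$ to a holomorphic map $f$ of the unit disc to itself, where the origins lie over $b'$ and $p(b')$. Then $|dp|(b')=|f'(0)|$. By Bloch's theorem, $f$ maps some domain biholomorphically onto a Euclidean disc of radius $c_0|f'(0)|$, with $c_0>0$ an absolute constant. This disc contains a hyperbolic disc of the same radius. It contains no lift of a point of $S$, since all preimages of such a point are critical for $f$. Hence $c_0|f'(0)|\le3\epsilon$, which proves a).

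By a), there is a constant $\ell>0$ such that any loop in $B'$ shorter than $\ell$ projects into a ball of radius $\epsilon/4$. Such a ball is a disc containing at most one point of $S$. Its preimage consists of one or two discs, so the loop is contractible. This gives b).

The balls of radius $\epsilon/2$ centred at the points of $S$ are disjoint, so $\#S\le C\epsilon^{-2}$. By the Riemann--Hurwitz formula, $\mathrm{Area}(B')=2\,\mathrm{Area}(B)+2\pi\,\#S$, whence c).
\end{proof}

\subsection{The approximate solution}
In local coordinates $(t,z)$ on $X$ with $\pi(t,z)=t$, write the hyperbolic area forms of the fibres as $e^{h(t,z)}\,i\,dz\wedge d\bar z$. The function $h$ is smooth, and
$$\sigma=\ddb h$$
is a globally defined closed $(1,1)$-form. It is the curvature form of the relative canonical bundle. Its restriction to each fibre is the hyperbolic area form, because the curvature of the fibres is $-1$. Define a smooth function $q$ on $X$ by $\sigma^2=2q\,\sigma\wedge\beta_B$. Let $\bar q$ be the function on $B$ obtained by averaging $q$ over the fibres.

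The surface $X'=B'\times_BX$ is smooth and fibres over $B'$ with the same fibres, since $\pi$ is a submersion. Let $\sigma'$ be the pull-back of $\sigma$ to $X'$. Omitting the other pull-back signs, put
$$q'=|dp|^2q,\qquad\bar q'=|dp|^2\bar q,\qquad\text{where } p^*\beta_B=|dp|^2\beta .$$
Then $\sigma'^2=2q'\sigma'\wedge\beta$, and $\bar q'$ is the fibre average of $q'$. We define
\begin{equation}\label{approx}
\kappa_0=\sigma'+\beta,\qquad\Omega=2\,\sigma'\wedge\beta,\qquad\omega_0=\sigma'-(1+2\bar q')\,\beta .
\end{equation}
The form $\omega_0$ is closed, since $\bar q'\beta$ comes from the curve $B'$. The form $\Omega$ is the product of the fibre and base area forms, up to a constant, so \eqref{vol} holds. We calculate
\begin{gather*}
dv=(1+q')\,\sigma'\wedge\beta,\qquad\omega_0\wedge\kappa_0=2(q'-\bar q')\,\sigma'\wedge\beta,\\
\omega_0^2+\Omega=2(q'-2\bar q')\,\sigma'\wedge\beta .
\end{gather*}
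Consequently,
\begin{equation}\label{err}
w=\frac1{1+q'},\qquad E_1=-\frac{2(q'-\bar q')}{1+q'},\qquad E_2=\frac{q'-2\bar q'}{1+q'} .
\end{equation}

\begin{pro}\label{hyp}
For each $s\geq 8$ there are constants $K,C$ such that, for all small $\epsilon$, the form $\kappa_0$ is positive and the data \eqref{approx} satisfy {\rm(H1)--(H4)} with $\delta=C\epsilon$.
\end{pro}

\begin{proof}
Fix finitely many charts $(t,z)$ of $X$ as above. We take them defined near the closed unit bidisc and such that the bidiscs of radius $1/2$ cover $X$. Let $(b',x)\in X'$, with $x$ in one of the smaller bidiscs. Let $\zeta$ be the uniformizing coordinate of $B'$ centred at $b'$. By Lemma~\ref{cover}~b), it is a coordinate on a disc of radius independent of $\epsilon$. On this disc $p$ is given by a holomorphic function $t=t(\zeta)$, whose derivative is $O(\epsilon)$ by Lemma~\ref{cover}~a). After halving the radius, the Cauchy estimates give
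\begin{equation}\label{cauchy}
|t^{(m)}(\zeta)|\le C_m\epsilon,\qquad m\ge1 .
\end{equation}
Thus $(\zeta,z)$ are coordinates of $X'$ on a bidisc of fixed size centred at $(b',x)$.

In these coordinates $\sigma'=\ddb\,h(t(\zeta),z)$. Put $\alpha=\ddb\,h(t(0),z)$, which is the hyperbolic form of the central fibre. It follows from \eqref{cauchy} that, in every $C^m$ norm,
$$\sigma'=\alpha+O(\epsilon),\qquad q'=O(\epsilon^2),\qquad \bar q'=O(\epsilon^2).$$
Hence $\kappa_0=\alpha+\beta+O(\epsilon)$ and $\omega_0=\alpha-\beta+O(\epsilon)$ in every $C^m$ norm. The product metrics $\alpha+\beta$ are uniformly positive and have uniformly bounded derivatives in these charts. So $\kappa_0$ is positive and (H2) holds. The Euclidean Sobolev inequality on a bidisc of fixed size gives (H1). The form $\alpha-\beta$ is parallel for the product metric, and therefore $|\nabla\omega_0|\le C\epsilon$.

By \eqref{err}, the functions $E_1,E_2$ and their covariant derivatives up to order $s$ are $O(\epsilon^2)$. The volume of $X'$ is at most $C\epsilon^{-2}$, by Lemma~\ref{cover}~c). This yields
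$$\|E_1\|_s+\|E_2\|_s\le C\epsilon^2\cdot\epsilon^{-1}=C\epsilon,$$
which is (H3). In the same way $\|q'-\bar q'\|\le C\epsilon$.

Finally, let $u$ be a function on $X'$ and $\bar u$ its fibre average. The function $q'-\bar q'$ has zero average on every fibre, so
$$\langle E_1,u\rangle=-2\int(q'-\bar q')(u-\bar u)\,\sigma'\wedge\beta .$$
The fibres belong to the fixed compact family $X\to B$, and $\kappa_0$ induces on them their hyperbolic metrics. Hence they satisfy a uniform Poincar\'e inequality. Integrating it over $B'$ gives $\|u-\bar u\|\le C\|\nabla u\|$, and (H4) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take $s=k+4$ and let $K,C$ be the constants of Proposition~\ref{hyp}. If $\epsilon$ is small enough for that proposition and $C\epsilon\le\delta(s,K)$, then Theorem~\ref{crit} applies to the data \eqref{approx}. It gives the required metric.\hfill$\Box$

\subsection{Proof of Corollary~\ref{sign}}
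For small $\epsilon$ there are $\epsilon$-nets with an even number of points. Indeed, every point of $B$ is at distance less than $\epsilon$ from a maximal $\epsilon$-separated set. After deleting one point of this set, if necessary, that distance is still less than $3\epsilon$. An even net is the branch locus of a connected double cover.

The tangent bundle of $X$ is the sum of the vertical bundle and $\pi^*TB$. The signature theorem then gives
$$\tau(X)=\frac1{12\pi^2}\int_X\sigma^2,\qquad\tau(X')=\frac1{12\pi^2}\int_{X'}\sigma'^2=2\tau(X)>0 .$$
Replacing $B$ by an unramified cover at the outset makes $\tau(X)$ as large as we wish. As $\epsilon\to0$, the number of branch points tends to infinity, and so does the Euler characteristic of $X'$. Thus Theorem~\ref{main} and Lemma~\ref{asd} give anti-self-dual metrics on infinitely many topological types. The Pontryagin form of a metric of any signature depends only on its Weyl tensor, so none of these manifolds is conformally flat.\hfill$\Box$

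\section{Further examples}

\subsection{Proof of Theorem~\ref{prod}}
On $X=\Sigma_1\times\Sigma_2$ take $\kappa_0=\beta_1+\beta_2$ and $\Omega=\kappa_0^2$. Then \eqref{vol} holds and $w=1$. Let $\omega_0$ be the harmonic representative of $a$. Its trace is constant, and it vanishes because $a\cdot c_1=0$. Hence $E_1=0$. As $a\to[\beta_1-\beta_2]$, the form $\omega_0$ converges smoothly to the parallel form $\beta_1-\beta_2$, so $\nabla\omega_0$ and $E_2$ converge smoothly to zero. Theorem~\ref{crit} with $s=k+4$ gives the metric.

Suppose that this metric $\omega$ is conformally flat. As it is scalar-flat, the covariant derivative of its Ricci tensor is totally symmetric. Among three complex indices two have the same type, and the Ricci tensor has type $(1,1)$. So this derivative vanishes. The positive form $\kappa=-\rho$ is then parallel, and it has the same Levi-Civita connection and the same Ricci form as $\omega$. Thus $\kappa$ is K\"ahler--Einstein with Ricci form $-\kappa$, and $\kappa=\beta_1+\beta_2$ by Calabi's uniqueness theorem. The only parallel primitive $(1,1)$-forms of the product metric are the multiples of $\beta_1-\beta_2$. This completes the proof.\hfill$\Box$

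If $\Sigma_j$ has genus $g_j$, the classes in Theorem~\ref{prod} depend on $2g_1g_2$ parameters up to scale.

\subsection{Inoue surfaces modeled on $Sol^4_0$}
Such a surface is a quotient of the domain $\{(\xi,z)\in\mathbb C^2: y=\mathrm{Im}\,\xi>0\}$. The group is generated by translations with real first component and by a map $(\xi,z)\mapsto(\lambda\xi,\mu z)$, where $\lambda>1$, $\mu\notin\R$ and $\lambda|\mu|^2=1$ \cite{In}.

\begin{pro}\label{inoue}
Choose $\nu\in\R$ with $\lambda^{i\nu}=\mu/|\mu|$. Then
$$g=y^{-1/2}\,\mathrm{Im}\big(y^{i\nu}\,d\xi\,d\bar z\big)$$
descends to a real analytic neutral Hermitian metric on the Inoue surface, which is anti-self-dual for one of the two orientations.
\end{pro}

\begin{proof}
The translations preserve $g$. The remaining generator multiplies the tensor $y^{-1/2+i\nu}d\xi\,d\bar z$ by $\lambda^{1/2+i\nu}\bar\mu=1$. So $g$ descends, and it is clearly Hermitian.

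Write $y^{i\nu}d\xi=e^1+ie^2$ and $dz=f^1+if^2$. Then $g=y^{-1/2}(e^2f^1-e^1f^2)$ is neutral, and one of its two families of totally null planes is
$$D_{[a:b]}=\{ae^1+be^2=0,\ af^1+bf^2=0\},\qquad[a:b]\in\R P^1 .$$
Each $D_{[a:b]}$ is the sum of a line field on the half-plane and a line field on $\mathbb C$, so it is integrable. The splittings $D_{[1:0]}\oplus D_{[0:1]}$ and $D_{[1:1]}\oplus D_{[1:-1]}$ define two anti-commuting paracomplex structures compatible with $g$. Hence $g$ is hyper-paraHermitian on the universal cover, and it is anti-self-dual by \cite[Section~6]{IZ}.
\end{proof}

The last generator rotates the family $D_{[a:b]}$ non-trivially, since $\mu$ is not real. So this hyper-paracomplex structure does not descend to the surface.

\end{document}
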